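\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\comp}{\mathrm{Comp}}
\newcommand{\concomp}{\mathrm{ConComp}}
\newcommand{\View}{\mathrm{View}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of Concurrent Composition for $f$-Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vadhan and Zhang showed that composition theorems for non-interactive $f$-differentially private mechanisms remain valid when the mechanisms are interactive and an adversary interleaves its queries. We give a short, self-contained proof. To each history of a mechanism we attach a measure on $[0,1]$, which encodes the least error with which an adversary can go on to tell two datasets apart. A single integral against the product of these measures bounds the error of every interleaved attack, and the bound is checked by exchanging the order of integration. The proof uses no chain rule, coupling lemma or Blackwell theorem, and it does not assume finite communication.

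One further lemma on concave functions gives their simulation theorem, also without finite communication: on two neighboring datasets, an interactive $f$-DP mechanism is a post-processing of a non-interactive one.
\end{abstract}

\section{Introduction}

\subsection{Differential Privacy}

Differential privacy \cite{DMNS06} asks that the output of a mechanism be of little use for deciding between two neighboring datasets. As usual, the neighboring relation is symmetric. We work with the hypothesis testing formulation of Dong, Roth and Su \cite{DRS22}. A rule $\phi$, with values in $[0,1]$, for distinguishing random variables $Y$ and $Y'$ has errors $\alpha_\phi=\mathrm{E}[\phi(Y)]$ and $\beta_\phi=1-\mathrm{E}[\phi(Y')]$. Put
\[
T(Y,Y')(\alpha)=\inf\{\beta_\phi:\alpha_\phi\le\alpha\}.
\]
A \emph{trade-off function} is a convex, continuous, non-increasing $f:[0,1]\to[0,1]$ with $f(\alpha)\le 1-\alpha$.

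\begin{definition}[$f$-DP \cite{DRS22}]
A non-interactive mechanism $\cN$ is \emph{$f$-DP} if $T(\cN(x),\cN(x'))\ge f$ whenever $x$ and $x'$ are neighbors.
\end{definition}

The choice $f(\alpha)=\max\{0,\,1-\delta-e^{\eps}\alpha,\,e^{-\eps}(1-\delta-\alpha)\}$ gives $(\eps,\delta)$-DP, so everything below applies to that notion too.

\subsection{Interactive Differential Privacy}

An \emph{interactive mechanism} $\cM$ holds a dataset and private coins. It answers a sequence of queries, and each answer is a function of the dataset, the coins and the queries so far. An \emph{adversary} $B$ chooses each query as a function of its own coins and the answers so far. Messages are finite binary strings, with no bound on their length or number. The adversary's coins and the answers it receives form its view, written $\View(B\leftrightarrow\cM(x))$.

\begin{definition}[Interactive $f$-DP]
An interactive mechanism $\cM$ is \emph{$f$-DP} if, for all neighbors $x,x'$ and all adversaries $B$,
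\[
T\big(\View(B\leftrightarrow\cM(x)),\,\View(B\leftrightarrow\cM(x'))\big)\ge f.
\]
\end{definition}

We let every interaction run for infinitely many rounds, each consisting of a query and an answer. This loses no generality. An opening message of the mechanism is its answer to a fixed dummy query, a mechanism that has halted keeps answering \texttt{halt}, and an adversary that stops early sees a function of what it would see by continuing. A mechanism has \emph{finite communication} if on each dataset there is a constant $c$ such that it sends at most $c$ bits and halts within $c$ rounds, or as soon as it receives a query longer than $c$.

\subsection{Concurrent Composition}

For non-interactive mechanisms, $\comp(\cN_1,\dots,\cN_k)$ outputs $(\cN_1(x),\dots,\cN_k(x))$, using independent coins. The interactive analogue is due to Vadhan and Wang \cite{VW21}.

\begin{definition}[Concurrent composition \cite{VW21}]
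On dataset $x$, the mechanism $\concomp(\cM_1,\dots,\cM_k)$ runs $\cM_1(x),\dots,\cM_k(x)$ with independent coins. On a query $(j,q)$, it passes $q$ to $\cM_j$ and returns the answer.
\end{definition}

Separate datasets are covered by letting $x$ be a tuple of which $\cM_j$ reads one coordinate. A malformed query just ends the interaction, so we ignore such queries.

The difficulty is that the queries to one mechanism may depend on what the others have revealed about $x$. Vadhan and Wang showed that this costs nothing for pure DP. Lyu \cite{Lyu22} did the same for $(\eps,\delta)$-DP and R\'enyi DP, and Vadhan and Zhang \cite{VZ23} for general $f$-DP.

\subsection{Our Results on Concurrent Composition}

Our main contribution is a short proof of the theorem of Vadhan and Zhang.

\begin{theorem}[Concurrent composition for $f$-DP]\label{thm.main}
Let $f_1,\dots,f_k$ and $f$ be trade-off functions such that $\comp(\cN_1,\dots,\cN_k)$ is $f$-DP whenever each $\cN_i$ is a non-interactive $f_i$-DP mechanism. Then $\concomp(\cM_1,\dots,\cM_k)$ is $f$-DP whenever each $\cM_i$ is an interactive $f_i$-DP mechanism.
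\end{theorem}

In \cite{VZ23} this is deduced from the following simulation theorem, which is proved there for mechanisms with finite communication. Here $\equiv$ means equality in distribution.

\begin{theorem}[Simulation]\label{thm.sim}
Let $\cM$ be an interactive $f$-DP mechanism and let $x,x'$ be neighbors. There are a non-interactive $f$-DP mechanism $\cN$ and a randomized interactive post-processing $\cP$ such that, for all adversaries $B$,
\[
\View(B\leftrightarrow\cM(x))\equiv\View(B\leftrightarrow\cP(\cN(x))),\qquad
\View(B\leftrightarrow\cM(x'))\equiv\View(B\leftrightarrow\cP(\cN(x'))).
\]
\end{theorem}

We prove both statements without assuming finite communication. The proof of Theorem~\ref{thm.main} occupies Sections~\ref{sec.risk}--\ref{sec.comp} and does not use Theorem~\ref{thm.sim}. Section~\ref{sec.sim} proves Theorem~\ref{thm.sim}. It also recovers the version for generalized probability distances in \cite[Section~4]{VZ23}, with two of its three hypotheses removed. We do not revisit R\'enyi DP.

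\subsection{$f$-DP and the Remaining Risk}

The proof in \cite{VZ23} is an induction on the number of messages. A query is handled by a coupling lemma, which rests on Blackwell's theorem \cite{Bla53}. An answer is handled by a chain rule for trade-off functions. That step also needs a formula for suprema of trade-off functions, and a proof that the chain rule commutes with suprema in each argument.

We replace the trade-off function by the weighted error $s\alpha+t\beta$, and we do not condition on the past. Let $r_h(s,t)$ be the least weighted error that an adversary can incur on the event that the interaction begins with the history $h$. Errors on disjoint events add, so for every next query $q$,
\[
r_h\le\sum_a r_{hqa},
\]
where $a$ ranges over the possible answers. Since $r_h$ is concave, it is a mixture of the functions $\min\{sy,\,t(1-y)\}$, $y\in[0,1]$, with some mixing measure $\mu_h$. For $k$ mechanisms with histories $h_1,\dots,h_k$, consider
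\[
\int\min\Big\{s\prod_i y_i,\ t\prod_i(1-y_i)\Big\}\,\mu^1_{h_1}(dy_1)\cdots\mu^k_{h_k}(dy_k).
\]
As seen from the $j$th coordinate, the other mechanisms only change the weights $s$ and $t$. The inequality for $r_h$ holds for all weights, so the integral inherits it, whichever mechanism is queried. At the start, the integral is the least error against a non-interactive composition. Summed over the transcripts of an attack, it is at most the error of that attack. This proves Theorem~\ref{thm.main}.

\subsection{Related Work}

Tracking the best continuation from each history is an idea already present in \cite{VZ23}, and in Lyu's privacy budget monitor for R\'enyi DP \cite{Lyu22}. Regehr et al.\ \cite{RHL26} analyze privacy filters through a Bellman equation for privacy loss distributions. Henzinger, Safavi and Vadhan \cite{HSV24} extend concurrent composition to continual mechanisms, keeping the finite communication assumption for $f$-DP, and Chan et al.\ \cite{CSZZ26} prove a related theorem for two-stage pipelines. We know of no earlier proof of Theorem~\ref{thm.main} for general $f$ other than that of \cite{VZ23}.

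Our tools are known, and we prove them for completeness. Lemma~\ref{lem.dual} is the usual duality between trade-off functions and privacy profiles \cite{DRS22}. Lemma~\ref{lem.rep} is the classical integral representation of concave functions; Zhu, Dong and Wang \cite{ZDW22} use an equivalent fact to construct tightly dominating pairs. The integral above is analogous to the Whittle integral \cite{Whi80,BS13}, which bounds the value of interleaved decision processes in terms of their separate value curves (see also \cite{CCHS24}). Lemma~\ref{lem.split}, needed only for Theorem~\ref{thm.sim}, is a form of Blackwell's theorem. Its proof is the decomposition by least majorants from potential theory, associated with Mokobodzki, and its key step appears in \cite[Lemma~2]{BHN22}. What is new here is the use of these tools to obtain the two proofs.

\section{Bayes Risk and Concave Functions}\label{sec.risk}

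Let $Y,Y'$ have laws $\nu,\nu'$. For $s,t\ge0$, their \emph{Bayes risk} is
\begin{equation}\label{eq.risk}
R(Y,Y')(s,t)=\inf_\phi\,(s\alpha_\phi+t\beta_\phi)=\int\min\{s\,d\nu,\ t\,d\nu'\}.
\end{equation}
The last integral is computed with densities with respect to any common dominating measure. The infimum is attained by the indicator of the event $\{s\,d\nu<t\,d\nu'\}$. Note that $R(Y',Y)(s,t)=R(Y,Y')(t,s)$.

\begin{lemma}\label{lem.dual}
For a trade-off function $f$, let $\hat f(s,t)=\min_{\alpha\in[0,1]}(s\alpha+tf(\alpha))$ for $s,t\ge0$. Then $T(Y,Y')\ge f$ if and only if $R(Y,Y')\ge\hat f$.
\end{lemma}

\begin{proof}
Extend $f$ by zero to $\alpha>1$. As $f$ is non-increasing, $T(Y,Y')\ge f$ says that every pair $(\alpha_\phi,\beta_\phi)$ lies in $\{(\alpha,\beta):\alpha\ge0,\ \beta\ge f(\alpha)\}$. This set is closed, convex and stable under increasing either coordinate. It is therefore the intersection of the half-planes $s\alpha+t\beta\ge\hat f(s,t)$ with $s,t\ge0$.
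\end{proof}

For $p,p'\ge0$, a \emph{$(p,p')$-curve} is a concave function $g:\mathbb{R}\to\mathbb{R}$ that equals $zp'$ for $z\le0$ and $(1-z)p$ for $z\ge1$.

\begin{lemma}\label{lem.rep}
The formula
\[
g_\mu(z)=\int\min\{(1-z)y,\ z(1-y)\}\,\mu(dy)
\]
is a bijection from the finite measures $\mu$ on $[0,1]$ with $\int y\,d\mu=p$ and $\int(1-y)\,d\mu=p'$ onto the $(p,p')$-curves.
\end{lemma}

\begin{proof}
The integrand equals $\min\{y,z\}-yz$. As a function of $z$ it is a $(y,1-y)$-curve, and its second derivative in the sense of distributions is minus the unit mass at $y$. So $g_\mu$ is a $(\int y\,d\mu,\int(1-y)\,d\mu)$-curve with second derivative $-\mu$. Conversely, the second derivative of a $(p,p')$-curve $g$ is $-\mu$ for some finite measure $\mu$ on $[0,1]$. Then $g-g_\mu$ is affine and vanishes at $0$ and $1$, so $g=g_\mu$.
\end{proof}

\section{Remaining Risk of an Interactive Mechanism}\label{sec.remaining}

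From now on, fix neighbors $x\ne x'$; for $x=x'$ both theorems are trivial. Let $\cM$ be an interactive mechanism.

A \emph{history} is a finite sequence $h=q_1a_1\cdots q_na_n$ of queries and answers, and $\emptyset$ is the empty history. Let $p(h)$ be the probability that $\cM(x)$ answers $a_1,\dots,a_n$ when given $q_1,\dots,q_n$, and define $p'(h)$ likewise with $x'$. For every query $q$,
\[
p(h)=\sum_a p(hqa),\qquad p'(h)=\sum_a p'(hqa).
\]
A deterministic adversary is \emph{consistent} with $h$ if it asks the queries of $h$ for as long as it receives the answers of $h$. Its transcript then begins with $h$ with probability $p(h)$ on $x$, and $p'(h)$ on $x'$.

\begin{definition}[Remaining risk]
A \emph{test from $h$} is a deterministic adversary consistent with $h$, together with a measurable set $E$ of transcripts. Its errors are
\[
\alpha=\Pr_{x}[\text{the transcript begins with $h$ and is in $E$}],\qquad
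\beta=\Pr_{x'}[\text{the transcript begins with $h$ and is not in $E$}].
\]
For real $s,t$, let $r_h(s,t)$ be the infimum of $s\alpha+t\beta$ over all tests from $h$.
\end{definition}

\begin{lemma}\label{lem.history}
For every history $h$:
\begin{enumerate}
\item[(a)] $r_h\le\sum_a r_{hqa}$ for every query $q$.
\item[(b)] There is a finite measure $\mu_h$ on $[0,1]$ with $\int y\,d\mu_h=p(h)$ and $\int(1-y)\,d\mu_h=p'(h)$ such that
\[
r_h(s,t)=\int\min\{sy,\ t(1-y)\}\,\mu_h(dy)\qquad\text{for all }s,t\ge0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every test from $h$ has $0\le\alpha\le p(h)$ and $0\le\beta\le p'(h)$. In particular $r_h$ is finite, and the sum in (a) converges absolutely.

(a) Choose a test from $hqa$ for each answer $a$, with errors $\alpha_a,\beta_a$. Form a test from $h$ that asks $q$ after $h$ and, on receiving $a$, proceeds as the test chosen for $a$. Its errors are $\sum_a\alpha_a$ and $\sum_a\beta_a$. There are countably many answers and the choices are unrelated, so taking the infimum over them gives (a).

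(b) The function $g_h(z)=r_h(1-z,z)$ is an infimum of affine functions, hence concave. For $z\le0$ the infimum is attained at $(\alpha,\beta)=(0,p'(h))$, by taking $E$ empty. For $z\ge1$ it is attained at $(p(h),0)$, by taking $E$ to be everything. So $g_h$ is a $(p(h),p'(h))$-curve, and Lemma~\ref{lem.rep} gives $\mu_h$ with $g_h=g_{\mu_h}$. This is the claimed formula when $s+t=1$, and both sides are positively homogeneous in $(s,t)$.
\end{proof}

Since $p(\emptyset)=p'(\emptyset)=1$, the measures $y\,\mu_\emptyset(dy)$ and $(1-y)\,\mu_\emptyset(dy)$ are probability distributions. Let $Y$ and $Y'$ have these laws. Let $\cN$ be the non-interactive mechanism that outputs a sample of $Y'$ on $x'$, and a sample of $Y$ on every other dataset.

\begin{lemma}\label{lem.N}
For $s,t\ge0$ we have $R(Y,Y')(s,t)=r_\emptyset(s,t)$. If $\cM$ is $f$-DP, then so is $\cN$.
\end{lemma}

\begin{proof}
By \eqref{eq.risk}, Lemma~\ref{lem.history}(b) and the definition of $r_\emptyset$,
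\begin{equation}\label{eq.root}
R(Y,Y')=r_\emptyset=\inf_{B\text{ deterministic}}R\big(\View(B\leftrightarrow\cM(x)),\,\View(B\leftrightarrow\cM(x'))\big).
\end{equation}
If $\cM$ is $f$-DP, Lemma~\ref{lem.dual} gives $R(Y,Y')\ge\hat f$. Exchanging $s$ and $t$ in \eqref{eq.root} and using privacy for the pair $(x',x)$ gives $R(Y',Y)\ge\hat f$. So $T(Y,Y')\ge f$ and $T(Y',Y)\ge f$. The only other pairs of outputs of $\cN$ are identically distributed, and these have trade-off function $1-\alpha\ge f(\alpha)$.
\end{proof}

\section{Concurrent Composition of $f$-DP}\label{sec.comp}

Apply Section~\ref{sec.remaining} to each $\cM_i$, obtaining $p_i$, $p_i'$, $r^i_h$, $\mu^i_h$ and $\cN_i$. Write $\cM=\concomp(\cM_1,\dots,\cM_k)$ and $\cN=\comp(\cN_1,\dots,\cN_k)$.

\begin{theorem}\label{thm.pair}
For every adversary $B$,
\[
R\big(\View(B\leftrightarrow\cM(x)),\,\View(B\leftrightarrow\cM(x'))\big)\ \ge\ R(\cN(x),\cN(x')).
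\]
\end{theorem}

\begin{proof}
Fix $s,t\ge0$. A history $H$ of $\cM$ determines a history $h_i$ of each $\cM_i$. Define
\[
\Phi(H)=\int\min\Big\{s\prod_i y_i,\ t\prod_i(1-y_i)\Big\}\,\mu^1_{h_1}(dy_1)\cdots\mu^k_{h_k}(dy_k).
\]
By \eqref{eq.risk}, $\Phi(\emptyset)=R(\cN(x),\cN(x'))(s,t)$. Bounding the minimum by either of its terms gives
\begin{equation}\label{eq.leaf}
\Phi(H)\le\min\Big\{s\prod_i p_i(h_i),\ t\prod_i p_i'(h_i)\Big\}=\min\{s\,p(H),\ t\,p'(H)\},
\end{equation}
where $p,p'$ are the history probabilities of $\cM$, which factor because the coins are independent.

Now let $(j,q)$ be any query. Integrating over $y_j$ first and using Lemma~\ref{lem.history}(b),
\[
\Phi(H)=\int r^j_{h_j}\Big(s\prod_{i\ne j}y_i,\ t\prod_{i\ne j}(1-y_i)\Big)\prod_{i\ne j}\mu^i_{h_i}(dy_i).
\]
Appending the round $(j,q),a$ to $H$ changes this expression only by replacing $h_j$ with $h_jqa$. All terms are nonnegative, so Lemma~\ref{lem.history}(a) gives
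\begin{equation}\label{eq.step}
\Phi(H)\le\sum_a\Phi\big(H\,(j,q)\,a\big).
\end{equation}

Let $B$ be deterministic. Apply \eqref{eq.step} for $n$ rounds with the queries that $B$ asks, and then apply \eqref{eq.leaf}. Summing over the $n$-round histories $H$ with which $B$ is consistent, we get
\[
\Phi(\emptyset)\le\sum_H\Phi(H)\le\sum_H\min\{s\,p(H),\ t\,p'(H)\}\le s\Pr_x[E]+t\Pr_{x'}[E^c]
\]
for every event $E$ determined by the first $n$ rounds. The inequality between the two ends is preserved under monotone limits of events, so by the monotone class theorem it holds for all measurable $E$. For a randomized $B$, fix its coins and average over them. Taking the infimum over $E$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.N}, each $\cN_i$ is $f_i$-DP, so $\cN$ is $f$-DP by hypothesis. By Lemma~\ref{lem.dual} and Theorem~\ref{thm.pair}, the views of any adversary on $x$ and $x'$ have Bayes risk at least $\hat f$. By Lemma~\ref{lem.dual} again, their trade-off function is at least $f$. The neighbors $x,x'$ were arbitrary.
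\end{proof}

\section{Simulation by a Non-Interactive Mechanism}\label{sec.sim}

We return to a single mechanism $\cM$, with the curves $g_h(z)=r_h(1-z,z)$ of Section~\ref{sec.remaining}. To build a simulator, we turn the inequality $g_h\le\sum_a g_{hqa}$ into an exact decomposition of measures.

\begin{lemma}[Splitting]\label{lem.split}
For $n\ge1$, let $g_n$ be a $(p_n,p_n')$-curve, where $p=\sum_np_n$ and $p'=\sum_np_n'$ are finite. Suppose that $g_\lambda$ is a $(p,p')$-curve with $g_\lambda\le\sum_ng_n$. Then $\lambda=\sum_n\lambda_n$ for measures $\lambda_n$ such that $g_{\lambda_n}$ is a $(p_n,p'_n)$-curve and $g_{\lambda_n}\le g_n$.
\end{lemma}

\begin{proof}
First suppose there are two terms. Let $u_2$ be the least concave majorant of $g_\lambda-g_1$, and let $u_1=g_\lambda-u_2$. Since $g_2$ is a concave majorant, $g_\lambda-g_1\le u_2\le g_2$. Hence $u_1\le g_1$ and $u_2\le g_2$, with equality in both outside $(0,1)$, where $g_\lambda=g_1+g_2$. Once we know that $u_1$ is concave, Lemma~\ref{lem.rep} turns $g_\lambda=u_1+u_2$ into the required $\lambda=\lambda_1+\lambda_2$.

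The function $u_1$ is continuous. We claim that for every $z$, some line touches $u_1$ at $z$ and lies above it near $z$. If $u_1(z)=g_1(z)$, a supporting line of $g_1$ will do. Otherwise $u_2(z)>g_\lambda(z)-g_1(z)$, so on a short interval around $z$ the chord of $u_2$ stays above $g_\lambda-g_1$. Replacing $u_2$ by this chord on the interval gives another concave majorant, so by minimality $u_2$ is affine there. Then $u_1$ is concave on the interval, and the claim follows.

If $u_1$ were not concave, then $u_1$ minus one of its chords would have a negative minimum inside the chord's interval. At the leftmost minimizer, the line given by the claim, minus the chord, must be horizontal. The difference is then constant near that point, a contradiction.

In general, each tail $\sum_{m>n}g_m$ is a curve. Applying the two-term case repeatedly gives $\lambda=\lambda_1+\dots+\lambda_n+\rho_n$, where $\lambda_1,\dots,\lambda_n$ are as required and $g_{\rho_n}$ is a curve below the tail with the same parameters. The mass of $\rho_n$ is $\sum_{m>n}(p_m+p_m')$, which tends to $0$.
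\end{proof}

\begin{theorem}[Theorem~\ref{thm.sim} generalized]\label{thm.simgen}
Let $W,W'$ be random variables with $R(W,W')(s,t)\le r_\emptyset(s,t)$ for all $s,t\ge0$. There is a randomized interactive post-processing $\cP$ such that, for all adversaries $B$,
\[
\View(B\leftrightarrow\cM(x))\equiv\View(B\leftrightarrow\cP(W)),\qquad
\View(B\leftrightarrow\cM(x'))\equiv\View(B\leftrightarrow\cP(W')).
\]
\end{theorem}

\begin{proof}
Let $\nu,\nu'$ be the laws of $W,W'$. On input $w$, the simulator first computes $y=\frac{d\nu}{d(\nu+\nu')}(w)\in[0,1]$. Let $\lambda_\emptyset$ be the image of $\nu+\nu'$ under this map. Then $y$ has law $y\,\lambda_\emptyset(dy)$ on input $W$ and law $(1-y)\,\lambda_\emptyset(dy)$ on input $W'$. The function $g_{\lambda_\emptyset}$ is a $(1,1)$-curve, and by \eqref{eq.risk} it equals $R(W,W')(1-z,z)$ on $[0,1]$. So $g_{\lambda_\emptyset}\le g_\emptyset$.

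We define measures $\lambda_h$ by recursion on the length of $h$, so that $g_{\lambda_h}$ is a $(p(h),p'(h))$-curve below $g_h$. Given $\lambda_h$ and a query $q$, Lemma~\ref{lem.history}(a) gives $g_{\lambda_h}\le\sum_ag_{hqa}$. Lemma~\ref{lem.split} then provides measures $\lambda_{hqa}$ of the required kind with $\lambda_h=\sum_a\lambda_{hqa}$.

After history $h$, the simulator answers the query $q$ with $a$ with probability
\[
\frac{d\lambda_{hqa}}{d\lambda_h}(y).
\]
These numbers sum to $1$ for $\lambda_h$-almost every $y$, and on the exceptional set it answers \texttt{halt}. By the chain rule for densities, their product along a history $h$ is $\frac{d\lambda_h}{d\lambda_\emptyset}(y)$. So, given the queries of $h$, the simulator $\cP(W)$ returns the answers of $h$ with probability
\[
\int\frac{d\lambda_h}{d\lambda_\emptyset}(y)\;y\,\lambda_\emptyset(dy)=\int y\,d\lambda_h=p(h).
\]
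In the same way, $\cP(W')$ returns them with probability $\int(1-y)\,d\lambda_h=p'(h)$. These probabilities determine the distribution of every adversary's view.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sim}]
Take $\cN$ from Lemma~\ref{lem.N}, and apply Theorem~\ref{thm.simgen} to $W=\cN(x)$ and $W'=\cN(x')$.
\end{proof}

Finally, Vadhan and Zhang state their simulation theorem for a generalized distance $D$, which assigns to each pair of random variables an element of a partially ordered set. They assume that the order is complete, that $D$ has a continuous chain rule, and that $D$ has the \emph{coupling property}: if $D(X,X')\preceq d$ and $D(Z,Z')\preceq d$, then there are couplings $(X,Z)$ and $(X',Z')$ with $D((X,Z),(X',Z'))\preceq d$. The last assumption alone suffices.

\begin{corollary}
Let $D$ have the coupling property. Let $\cM$ have finite communication, and suppose that $D(\View(B\leftrightarrow\cM(x)),\View(B\leftrightarrow\cM(x')))\preceq d$ for all $B$. Then the conclusion of Theorem~\ref{thm.simgen} holds for some $W,W'$ with $D(W,W')\preceq d$.
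\end{corollary}

\begin{proof}
By finite communication, deterministic adversaries produce only finitely many distinct pairs of view distributions on $x$ and $x'$. Repeated use of the coupling property gives tuples $W,W'$ with $D(W,W')\preceq d$ that have each of these pairs as a coordinate. A rule may look at just one coordinate, so $R(W,W')\le r_\emptyset$ by \eqref{eq.root}. Now apply Theorem~\ref{thm.simgen}.
\end{proof}

\begin{thebibliography}{DMNS06}

\bibitem[BHN22]{BHN22}
M.~Beiglb\"ock, D.~Hobson, and D.~Norgilas.
The potential of the shadow measure.
\emph{Electronic Communications in Probability}, 27, 2022. Numbering as in arXiv:2008.09936.

\bibitem[Bla53]{Bla53}
D.~Blackwell.
Equivalent comparisons of experiments.
\emph{Annals of Mathematical Statistics}, 24(2):265--272, 1953.

\bibitem[BS13]{BS13}
D.~B. Brown and J.~E. Smith.
Optimal sequential exploration: Bandits, clairvoyants, and wildcats.
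\emph{Operations Research}, 61(3), 2013.

\bibitem[CCHS24]{CCHS24}
S.~Chawla, D.~Christou, A.~Harlev, and Z.~Scully.
Combinatorial selection with costly information.
arXiv:2412.03860.

\bibitem[CSZZ26]{CSZZ26}
T-H.~H. Chan, E.~Shi, M.~Zhao, and M.~Zhou.
Continual learning with participation privacy: An auditable buffering-aggregation recipe.
arXiv:2607.07209.

\bibitem[DMNS06]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis.
In \emph{TCC}, 2006.

\bibitem[DRS22]{DRS22}
J.~Dong, A.~Roth, and W.~J. Su.
Gaussian differential privacy.
\emph{Journal of the Royal Statistical Society, Series B}, 84(1):3--37, 2022.

\bibitem[HSV24]{HSV24}
M.~Henzinger, R.~Safavi, and S.~Vadhan.
Concurrent composition for differentially private continual mechanisms.
arXiv:2411.03299.

\bibitem[Lyu22]{Lyu22}
X.~Lyu.
Composition theorems for interactive differential privacy.
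In \emph{NeurIPS}, 2022. arXiv:2207.09397.

\bibitem[RHL+26]{RHL26}
M.~Regehr, B.~Hu, E.~Leeman, P.~Manurangsi, P.~Tholoniat, and M.~L\'ecuyer.
Privacy filters are captured by residues: A characterization of free natural filters and the cost of adaptivity.
arXiv:2602.15815.

\bibitem[VW21]{VW21}
S.~Vadhan and T.~Wang.
Concurrent composition of differential privacy.
In \emph{TCC}, 2021. arXiv:2105.14427.

\bibitem[VZ23]{VZ23}
S.~Vadhan and W.~Zhang.
Concurrent composition theorems for differential privacy.
In \emph{STOC}, 2023. arXiv:2207.08335.

\bibitem[Whi80]{Whi80}
P.~Whittle.
Multi-armed bandits and the Gittins index.
\emph{Journal of the Royal Statistical Society, Series B}, 42(2):143--149, 1980.

\bibitem[ZDW22]{ZDW22}
Y.~Zhu, J.~Dong, and Y.-X. Wang.
Optimal accounting of differential privacy via characteristic function.
In \emph{AISTATS}, 2022. arXiv:2106.08567.

\end{thebibliography}

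\end{document}
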